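# Spin Susceptibility of a Kubo Particle: The Distribution Function Beyond the Few-Level Model

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the distribution of the spin susceptibility of a small metal particle with a fixed number of electrons, keeping all levels and allowing any ratio of temperature to level spacing. For Poisson statistics and an even electron number we find the distribution exactly on the whole interval covered by the two-level model. It is given by a convergent series whose coefficients are rational functions of the temperature. For Poisson, orthogonal and unitary statistics, and for either parity, we determine both tails, including the large-susceptibility tail that no few-level model can reach.

**1.** Kubo [1] showed that the thermodynamics of a small metal particle depends on the parity of its electron number and on the statistics of its levels, which he took to be Poisson. Gor'kov and Eliashberg [2] introduced Wigner-Dyson (WD) statistics into the problem. Denton, Mühlschlegel and Scalapino [3] obtained the low-temperature averages by keeping two or three levels at the Fermi energy. For a review, see Ref. [4]. Sitotaw and Serota [5] used the same truncation to find the distribution function of the susceptibility at temperatures far below the level spacing. They observed that each added level changes the high moments, so that the tail was left undetermined.

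**2.** Other work on these fluctuations uses different approximations. The theory of the Knight shift in Ref. [6] fixes the chemical potential. Refs. [7], [8] give exact partition functions for a given spectrum, including exchange, but treat level fluctuations at temperatures well above the spacing. Ref. [9] computes means and standard deviations numerically. We know of no analytic result for the distribution at fixed electron number that includes all levels and holds at every temperature. Below we derive such results for the non-interacting model of Ref. [5]. The main one is the exact distribution (12). The tails are given by Eqs. (12) and (17)–(19).

**3.** We measure energy in units of the mean spacing $\delta$, and susceptibility in units of the Curie value $\mu_B^2/k_BT$. The parameter $\varepsilon=k_BT/\delta>0$ is arbitrary and fixed. Constants $c,C$ and error terms may depend on it.

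The levels form a stationary sequence of unit density. It is either Poisson or the bulk limit of the orthogonal ($b=1$) or unitary ($b=2$) ensemble. We number the levels $\dots<E_{-1}<E_0=0<E_1<\dots$, where $E_0$ is the highest level occupied in the ground state. As in Refs. [1], [3], [5], $E_0$ is a typical level. That is, the probability $P$ of an event is the mean number, per unit energy, of levels that realize it when taken for $E_0$.

The partition function $c_k$ of one spin species with $k$ additional electrons is generated by

$$F(z)=\prod_{i\ge1}\left(1+ze^{-E_i/\varepsilon}\right)\prod_{j\le0}\left(1+z^{-1}e^{E_j/\varepsilon}\right)=\sum_k c_kz^k. \tag{1}$$

The susceptibility is the thermal mean of $(n_\uparrow-n_\downarrow)^2$. For an even particle,

$$\chi=\frac{\sum_k4k^2c_kc_{-k}}{\sum_kc_kc_{-k}}. \tag{2}$$

With only $E_0$ and $E_1$ retained, this is $8t/(1+4t+t^2)$, where $t=e^{-E_1/\varepsilon}$, and it ranges over $(0,4/3)$. In integrated form, the main formulas of Ref. [5] are

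$$P(\chi\le x)\approx\left(\frac x8\right)^{\varepsilon}\ \ \text{(Poisson)},\qquad P(\chi\le x)\approx\exp\left(-\frac{\pi\varepsilon^2}{4}\ln^2\frac8x\right)\ \ \text{(orthogonal)}. \tag{3}$$

**4.** With all levels present, the role of $t$ is taken by the sum $u$ of the Boltzmann factors of all single particle-hole pairs:

$$u=X(1+Y),\qquad X=\sum_{i\ge1}e^{-E_i/\varepsilon},\qquad Y=\sum_{j\le-1}e^{E_j/\varepsilon}. \tag{4}$$

The remaining information is in two sequences of unit sum, $p_i=e^{-E_i/\varepsilon}/X$ for $i\ge1$ and $q_j=e^{E_j/\varepsilon}/(1+Y)$ for $j\le0$. Write

$$A(z)=\prod_i(1+p_iz)=\sum_n a_nz^n,\qquad \tilde A(z)=\prod_j(1+q_jz)=\sum_n\tilde a_nz^n .$$

A rescaling of $z$ does not affect Eq. (2). We may therefore take $F=A(uz)\tilde A(1/z)$, so that

$$c_k=\sum_na_n\tilde a_{n-k}u^n. \tag{5}$$

At fixed $p$ and $q$, this defines $\chi$ as a meromorphic function of $u$. In terms of the ratios $\sigma_k=c_kc_{-k}/(c_{k-1}c_{1-k})$,

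$$\frac8\chi=\frac{\sigma_1^{-1}+2D}{N},\qquad N=1+\sum_{k\ge2}k^2\sigma_2\cdots\sigma_k,\qquad D=1+\sum_{k\ge2}\sigma_2\cdots\sigma_k. \tag{6}$$

Put $\bar u=\min(u,1)$. We prove in Appendix I that, for every spectrum,

$$\frac{\bar u}{(1+\bar u)^2}\le\sigma_1\le u, \tag{7a}$$

$$\frac{8\bar u}{1+4\bar u+\bar u^2}\le\chi\le8u. \tag{7b}$$

Since $t\le\bar u$, the two-level susceptibility is always a lower bound. Moreover, $\chi<4/3$ forces $u<1$.

**5.** The relation between $\chi$ and $u$ can be inverted. Let $G(u)=8u/\chi(u)$, so that $G(0)=1$. Let $\Omega$ be the open disc with diameter $(-1/5,1)$. We prove in Appendix II that, for all $p$ and $q$, the function $G$ is analytic on the closure of $\Omega$ and

$$|G(u)|\le6|u|\quad\text{on }\partial\Omega. \tag{8}$$

By Rouché's theorem, the equation $u=yG(u)$ has exactly one root $U(y)$ in $\Omega$ when $|y|<1/6$. This root is analytic in $y$. The function $\chi$ is continuous on $[0,1]$, with $\chi(0)=0$ and $\chi(1)\ge4/3$. Together with Eq. (7b), this gives, for $0<x<4/3$,

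$$\chi\le x\iff u\le U(x/8),\qquad 0<U(x/8)<1. \tag{9}$$

The function $U(y)/y=G(U(y))$ has no zeros, and its modulus is at most 6 by the maximum principle. Lagrange's formula therefore converges for $|y|<1/6$:

$$\left(\frac{U(y)}y\right)^{\varepsilon}=\sum_{n\ge0}\frac{\varepsilon}{n+\varepsilon}\,[u^n]G(u)^{n+\varepsilon}\;y^n. \tag{10}$$

Here $[u^n]$ extracts a Taylor coefficient. By Cauchy's estimate, the coefficient of $y^n$ has modulus at most $6^{n+\varepsilon}$, whatever the spectrum.

**6.** For Poisson levels, the numbers $e^{-E_i/\varepsilon}$, $i\ge1$, form a Poisson process on $(0,1)$ with intensity $\varepsilon\,ds/s$. We use the relation of this process to the Poisson-Dirichlet distribution $\mathrm{PD}_\varepsilon$, due to Arratia, Barbour and Tavaré [10]:

$$P(X\le s,\ p\in dp)=\kappa s^\varepsilon\,\mathrm{PD}_\varepsilon(dp)\quad(0\le s\le1),\qquad\kappa=\frac{e^{-\gamma\varepsilon}}{\Gamma(1+\varepsilon)}, \tag{11}$$

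where $\gamma$ is Euler's constant. To see this, recall that $\mathrm{PD}_\varepsilon$ is the law of $p$ for the intensity $\varepsilon e^{-s}ds/s$ on $(0,\infty)$. For that intensity, $X$ is independent of $p$ and has density $s^{\varepsilon-1}e^{-s}/\Gamma(\varepsilon)$ [11]. On the event $X\le1$, the law of that process is $e^{\gamma\varepsilon-X}$ times the law of ours.

The event (9) reads $X\le U/(1+Y)$. Given the levels below $E_0$, its probability is $\kappa(1+Y)^{-\varepsilon}\int U^\varepsilon\,\mathrm{PD}_\varepsilon(dp)$.

To average over the lower levels, take an independent variable $\zeta\in(0,1)$ with $P(\zeta\le s)=s^\varepsilon$. The numbers $\zeta e^{E_j/\varepsilon}$, $j\le0$, again form a Poisson process of intensity $\varepsilon\,ds/s$ on $(0,1)$. Its sum is $\zeta(1+Y)$ and its normalized sequence is $q$. The factor $(1+Y)^{-\varepsilon}$ is exactly the conditional probability that this sum is at most 1. A second use of Eq. (11) thus gives $P(\chi\le x)=\kappa^2\langle U^\varepsilon\rangle_{\rm PD}$, where $p$ and $q$ are now independent with law $\mathrm{PD}_\varepsilon$.

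The uniform bound on the coefficients allows us to average Eq. (10) term by term. **For every $\varepsilon>0$ and $0<x<4/3$,**

$$\boxed{\;P(\chi\le x)=\frac{e^{-2\gamma\varepsilon}}{\Gamma(1+\varepsilon)^2}\sum_{n\ge0}C_n(\varepsilon)\left(\frac x8\right)^{n+\varepsilon},\qquad C_n=\frac{\varepsilon}{n+\varepsilon}\left\langle[u^n]G^{n+\varepsilon}\right\rangle_{\rm PD}\;} \tag{12}$$

with $|C_n|\le6^{n+\varepsilon}$. The density follows by termwise differentiation.

**7.** Each $C_n$ is a rational function of $\varepsilon$, obtained in finitely many steps. Indeed, $[u^n]G^{n+\varepsilon}$ is a polynomial in $\varepsilon$ and finitely many $a_j,\tilde a_j$. Symmetric polynomials in $p$ are averaged by Ewens' formula [11],

$$\Big\langle\sum_{i_1,\dots,i_l\ \rm distinct}p_{i_1}^{n_1}\cdots p_{i_l}^{n_l}\Big\rangle_{\rm PD}=\frac{\varepsilon^l\,\Gamma(\varepsilon)\prod_r(n_r-1)!}{\Gamma(\varepsilon+\sum_rn_r)}. \tag{13}$$

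For example, Eqs. (2) and (5) give $G=1+(4-a_2-\tilde a_2-4a_2\tilde a_2)u+\dots$, and $\langle a_2\rangle_{\rm PD}=\varepsilon/(2+2\varepsilon)$. Hence

$$C_0=1,\qquad C_1=\frac{\varepsilon(4+7\varepsilon+2\varepsilon^2)}{(1+\varepsilon)^2}. \tag{14}$$

The exponent in the Poisson formula (3) thus holds at all temperatures, but the amplitude is multiplied by $\kappa^2$. This factor is $1-\pi^2\varepsilon^2/6+\dots$ at low temperature, and $e^{-2\gamma}\approx0.315$ at $k_BT=\delta$. By Eq. (7b), $U(y)\ge y$. The interval $(0,4/3)$ therefore carries probability at least $\kappa^26^{-\varepsilon}$, which tends to 1 as $\varepsilon\to0$.

**8.** For an odd particle, the states with $|n_\uparrow-n_\downarrow|=2k+1$ have weight proportional to $c_kc_{-1-k}$. The ratio of the weights for $k=1$ and $k=0$ is $Q=\sigma_1\sigma_1'$. Here $\sigma_1'=c_0c_{-2}/c_{-1}^2$ is the value of $\sigma_1$ for the even particle filled up to $E_{-1}$, whose pair sum is $u'=(1+X)Y$.

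The $c_k$ are log-concave by Newton's inequalities. Hence $\sigma_1,\sigma_1'\le1$, and all later ratios of weights are at most $Q$. It follows that

$$\frac{8Q}{1+Q}\le\chi-1\le\frac{8Q}{(1-Q)^3}. \tag{15}$$

By Eq. (7a), $Q\le u$ and $16Q\ge\min(u,1)\min(u',1)$. Each of $u$, $u'$ and $uu'$ is at least $XY$, so $Q<1/16$ implies $XY\le16Q$. Let $\chi_0=0$ for even and $\chi_0=1$ for odd particles. For either parity and $x\le1/3$, Eqs. (7b) and (15) now give

$$u\le x/16\ \Longrightarrow\ \chi-\chi_0\le x\ \Longrightarrow\ XY\le3x. \tag{16}$$

For Poisson levels, $X$ and $Y$ are independent and both obey Eq. (11). Fix a small $\eta$. When $X,Y\le\eta$, Eqs. (7a) and (15) give $\chi-1=8XY(1+O(\eta))$. Also, for $s\le\eta^2$,

$$P(X\le\eta,\ Y\le\eta,\ XY\le s)=\kappa^2s^\varepsilon\left(1+\varepsilon\ln(\eta^2/s)\right).$$

If one variable exceeds $\eta$, Eq. (16) confines the other below $3x/\eta$, which has probability $O(x^\varepsilon)$. Letting $x\to0$ and then $\eta\to0$, we obtain

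$$P(\chi\le1+x)=(1+o(1))\,\kappa^2\varepsilon\left(\frac x8\right)^\varepsilon\ln\frac1x,\qquad\text{Poisson, odd}. \tag{17}$$

This extends the functional form found in Appendix III of Ref. [5] to all temperatures and fixes its amplitude.

**9.** For WD levels, Eq. (16) reduces the lower tail to a question about the sums $X$ and $Y$. With $L=\ln(1/x)\to\infty$, we show in Appendix III that, for either parity,

$$-\ln P(\chi\le\chi_0+x)=\frac{b\pi^2\varepsilon^2}{16}\,(L+\ln L)^2+O(L),\qquad\text{WD}. \tag{18}$$

This differs from Eq. (3) in two ways. For $b=1$ the coefficient $\pi/4$ becomes $\pi^2/16$, which reflects the known failure of Wigner's surmise at large spacings. The shift by $\ln L$ is a many-level effect: a gap of width of order $L$ compresses about $\sqrt L$ levels to within $k_BT$ of each edge. Any model with a fixed number of levels misses the resulting term $L\ln L$, even with the exact spacing distribution, because in such a model $u/t$ is bounded.

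**10.** We now turn to large susceptibilities. We show in Appendix IV that, for either parity and $x\to\infty$,

$$-\ln P(\chi>x)=2x\left[\ln\frac{x\sqrt{\ln x}}{\sqrt\pi\,\varepsilon}-1+o(1)\right],\qquad\text{Poisson}, \tag{19a}$$

$$-\ln P(\chi>x)=2bx^2\left[\ln\frac{4x\sqrt{\ln x}}{\pi\varepsilon}-\frac34+o(1)\right],\qquad\text{WD}. \tag{19b}$$

These rates are realized by about $2x$ levels in a window of width of order $k_BT/\sqrt{\ln x}$. Laplace's method then gives the growth of the moments as $n\to\infty$:

$$\langle\chi^n\rangle^{1/n}\simeq\frac{n}{2e\ln n}\ \ \text{(Poisson)},\qquad\langle\chi^n\rangle^{1/n}\simeq\left(\frac{n}{2eb\ln n}\right)^{1/2}\ \ \text{(WD)}. \tag{20}$$

In any few-level model $\langle\chi^n\rangle^{1/n}$ is bounded. Eqs. (19) and (20) thus settle the question raised in Appendix I of Ref. [5].

**11.** The closest earlier results on the upper tail are those of Refs. [8] and [12]. Ref. [8] bounds the tail near the Stoner instability for $k_BT\gg\delta$, treating the level density as Gaussian. A Gaussian density does not describe the dense clusters behind Eq. (19). Holcomb and Valkó [12] proved that $n$ WD levels fall in a fixed interval with probability $\exp(-\frac b2n^2\ln n+O(n^2))$. With $n=2x$ this anticipates the leading term of Eq. (19b). The factor $\sqrt{\ln x}$ and the constants depend on the thermal weighting of the levels and need a separate argument.

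**12.** To summarize, at fixed normalized Boltzmann weights the susceptibility below $4/3$ is an invertible function of the pair sum $u$. For Poisson levels this gives the exact distribution (12) at every temperature. We have also found both tails for three level statistics and both parities. We have not obtained an exact distribution above $4/3$, for odd particles, or for WD levels; there the results are asymptotic. Exchange and spin-orbit coupling are outside the model.

## Appendix I

Here we prove Eqs. (7). It suffices to treat finite spectra, since the inequalities survive the limit. We use two classical theorems [13].

- **Maló.** If $\sum f_nz^n$ has only real zeros and $\sum g_nz^n$ has only negative zeros, then $\sum f_ng_nz^n$ has only real zeros or vanishes identically.
- **Laguerre.** If $\sum f_nz^n$ has only real zeros, so does $\sum\lambda^{n^2}f_nz^n$ for $0<\lambda\le1$.

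Let $k\ge1$ and $a_k>0$. For real $\lambda$, the polynomial $c_k-\lambda c_{k-1}$ is the coefficientwise product of $A(u)$ and $u^{k-1}(u-\lambda)\tilde A(u)$. By Maló's theorem it has only real zeros, and so does $c_{k-1}$. Hence $c_k/c_{k-1}$ has no poles and takes no real value in the upper half-plane. It behaves as $ua_k/a_{k-1}$ near the origin, so it maps that half-plane into itself.

Such a rational function has simple real poles with negative residues, and a nonnegative linear term. Its partial fraction expansion can therefore be written

$$\frac{c_k}{c_{k-1}}=\frac{a_k}{a_{k-1}}\,u\,m_k(u),\qquad m_k(u)=\int\frac{d\mu_k(s)}{1+su},$$

with $\mu_k$ a probability measure. For each nonzero $s$ in its support, $-1/s$ is a zero of $c_{k-1}/u^{k-1}=a_{k-1}+a_ku+\dots$. These zeros are negative, and their reciprocal moduli sum to $a_k/a_{k-1}$. Since $ka_k\le a_1a_{k-1}=a_{k-1}$, the support lies in $[0,1/k]$.

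The polynomial $u^kc_{-k}$ is $c_k$ with $p$ and $q$ exchanged. We conclude that

$$\sigma_k=\alpha_k\,u\,m_k(u)\,\tilde m_k(u),\qquad\alpha_1=1,\quad0\le\alpha_k\le k^{-2}, \tag{AI-1}$$

where $m_k$ and $\tilde m_k$ are averages of $1/(1+su)$ over $s\in[0,1/k]$. If $a_k\tilde a_k=0$, we set $\sigma_k=0$. For $u>0$ it follows that $u/(1+u)^2\le\sigma_1\le u$ and $\sigma_k\le u/k^2$.

It remains to show that $\sigma_1\ge1/4$ for a spectrum with $u\ge1$. The zeros of $F$ in Eq. (1) are $-e^{E_i/\varepsilon}$. If $n$ levels are occupied, $u$ is the sum of the moduli of the $n$ smallest zeros, times the sum of the reciprocal moduli of the others.

By Laguerre's theorem, $F_\lambda=\sum\lambda^{k^2}c_kz^k$ also has only negative zeros. It defines a spectrum whose pair sum $u(\lambda)$ is continuous in $\lambda$, and for which $\sigma_1(\lambda)=\lambda^2\sigma_1$. As $\lambda\to0$, $F_\lambda\to c_0$ uniformly on every annulus. Thus $n$ zeros tend to 0, the others tend to infinity, and $u(\lambda)\to0$. If $u(1)\ge1$, then $u(\lambda)=1$ for some $\lambda$, and $\sigma_1\ge\sigma_1(\lambda)\ge1/4$. This proves Eq. (7a).

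Since $N\ge D\ge1$, Eq. (6) gives $\chi\ge8\sigma_1/(1+2\sigma_1)$. Since $k^2\sigma_k\le u$, we have $\sigma_1N\le u(1+\sigma_1D)$, and so $\chi\le8u$. This proves Eq. (7b).

## Appendix II

Here we prove Eq. (8), first for a finite spectrum. On $\partial\Omega$ write $u=re^{i\varphi}$, $v=1/u$ and $\xi=\operatorname{Re}v\in[-5,1]$. The boundary is the circle $|v+2|=3$, on which

$$r^{-2}=5-4\xi,\qquad\cos\varphi=\xi r,\qquad|v+3|^2=14+2\xi,\qquad|1+u/2|^2=1+(\xi+\tfrac14)r^2.$$

*The term $\sigma_1$.* The map $s\mapsto1/(1+su)$ has its pole outside the disc $|s-\frac12|\le\frac12$, so the image of this disc is convex. Hence $1/m_1=1+\frac12(1+f)u$ and $1/\tilde m_1=1+\frac12(1+g)u$ with $|f|,|g|\le1$. Then

$$\sigma_1^{-1}+2=v+3+\frac u4+\frac{f+g}2\left(1+\frac u2\right)+\frac{ufg}4,$$

and therefore

$$|\sigma_1^{-1}+2|\le T_1\equiv|v+3|+|1+u/2|+r/2.$$

*The terms with $k\ge2$.* For $0\le s\le\frac12$ we have $|1+su|^2\ge1$ if $\xi\ge0$, and $|1+su|^2\ge1+\xi r^2$ if $\xi\le0$. By Eq. (AI-1), $|\sigma_k|\le\rho/k^2$, where

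$$\rho=r\quad(\xi\ge0),\qquad\rho=\frac{\sqrt{5-4\xi}}{5-3\xi}\quad(\xi\le0).$$

The quantity $\rho$ increases with $\xi$ and is at most 1. The arguments of $m_2$ and $\tilde m_2$ lie between $0$ and $-\varphi/2$, so $\operatorname{Re}\sigma_2\ge|\sigma_2|\cos\varphi$. Using $4\sum_{k\ge2}(k!)^{-2}<9/8$, we find

$$\operatorname{Re}N\ge1+|\sigma_2|\left(4\cos\varphi-\tfrac98\rho\right),\qquad|D-1|\le|\sigma_2|\left(1+\tfrac18\rho\right).$$

Put $T_2=|\sigma_2|(2+7\rho-24\cos\varphi)$. Then

$$6\operatorname{Re}N-|\sigma_1^{-1}+2D|\ge6-T_1-T_2,\qquad6\operatorname{Re}N\ge6-T_2. \tag{AII-1}$$

*Proof that $T_1+T_2\le6$.* For $\xi\ge0$ the bracket in $T_2$ equals $r(2|v|+7-24\xi)$, which is at most $12r(1-2\xi)$. There are two cases.

- For $\frac12\le\xi\le1$: $T_2\le0$ and $T_1\le4+\frac32+\frac12=6$.
- For $0\le\xi\le\frac12$: $T_2\le3(1-2\xi)/(5-4\xi)\le0.6$ and $T_1\le3.873+1.119+0.289<5.4$.

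For $\xi=-\eta\le0$,

$$T_1+T_2\le\sqrt{14-2\eta}+\frac{6\eta}{5+3\eta}+\left|1+\frac u2\right|+\frac r2+\frac{\rho(2+7\rho)}4 .$$

There are again two cases.

- For $\eta\le\frac25$: the five terms are at most $3.742$, $0.388$, $1.025$, $0.224$ and $0.574$. Their sum is at most $5.953$.
- For $\eta\ge\frac25$: the last three terms are at most $1$, $0.195$ and $0.508$. Since $\sqrt{14-2\eta}\le\frac{23}6-\frac\eta3$, the first two sum to at most
$$\frac{115}{18}-\frac{5+3\eta}9-\frac{10}{5+3\eta}\le\frac{115}{18}-\frac{2\sqrt{10}}3<4.281.$$
The total is at most $5.984$.

By Eq. (AII-1), $\operatorname{Re}N>0$ on $\partial\Omega$. As $N$ is analytic on the closed disc, the same holds inside. Also $\operatorname{Re}m_1>0$ and $\operatorname{Re}\tilde m_1>0$ there. Thus $G=[(m_1\tilde m_1)^{-1}+2uD]/N$ is analytic on the closed disc, and Eq. (AII-1) gives Eq. (8).

For an infinite spectrum, truncate $p$ and $q$ and renormalize them. Since $a_n,\tilde a_n\le1/n!$, the numerator and denominator of Eq. (2) converge locally uniformly in $u$. The limit $G$ is meromorphic and bounded by 6 in $\Omega$. It therefore has no pole on the closed disc, and it inherits Eq. (8).

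## Appendix III

Here we prove Eq. (18). The subscript $s$ refers to the stationary spectrum, with no level fixed at the origin. We use two known results.

The first is Gorbunov's bound [14] for the circular ensemble of $M$ points with $b\le2$. For real $f$ with Fourier coefficients $f_k$, it reads $\ln\langle e^{\sum_jf(\theta_j)}\rangle\le Mf_0+\frac2b\sum_{k\ge1}k|f_k|^2$. Its bulk limit is

$$\ln\left\langle e^{\sum_if(E_i)}\right\rangle_s\le\int f\,dE+\frac1b\|f\|^2,\qquad\|f\|^2=\int|k|\,|\hat f(k)|^2dk, \tag{AIII-1}$$

where $\hat f(k)=\int fe^{-2\pi ikE}dE$. By approximation and Fatou's lemma, this holds for every continuous integrable $f$ with $\|f\|<\infty$.

The second is Dyson's gap formula, proved for all $b$ in Ref. [15]. If $H_\ell$ is the event that $[-\ell,\ell]$ contains no level, then

$$\ln P_s(H_\ell)=-b\pi^2\ell^2/4+O(\ell). \tag{AIII-2}$$

Let $\omega(E)=\sqrt{\ell^2-E^2}$ for $|E|\le\ell$, and $\omega=0$ otherwise. Let $\rho_\ell(E)=|E|/\sqrt{E^2-\ell^2}$ for $|E|>\ell$, and $\rho_\ell=0$ otherwise. The Hilbert transform of the semicircle shows that the Fourier multiplier $|k|$ sends $\omega$ to $(1-\rho_\ell)/2\pi$. Also $\int\omega\,dE=\pi\ell^2/2$. With $f=g-b\pi\omega$, Eq. (AIII-1) becomes

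$$\ln\left\langle e^{\sum_i(g-b\pi\omega)(E_i)}\right\rangle_s\le-\frac{b\pi^2\ell^2}4+\int g\rho_\ell\,dE+\frac1b\|g\|^2. \tag{AIII-3}$$

*Upper bound on the probability.* Suppose a level, taken for $E_0$, has $XY\le3x$. Put $\mu=E_0+\frac\varepsilon2\ln(Y/X)$. Then

$$\sum_{i\ge1}e^{-(E_i-\mu)/\varepsilon}=\sum_{j\le-1}e^{(E_j-\mu)/\varepsilon}=\sqrt{XY}.$$

Assign to this level the integer $n$ nearest to $\mu$. Then $\sum_{i\ne0}e^{-|E_i-n|/\varepsilon}\le C\sqrt x$. For small $x$ we have $E_{-1}<n<E_1$, so at most two levels share the same $n$.

Choose $\ell=\frac\varepsilon2(L+\ln L)$. We have $\omega\le\ell$ and $\omega(E)\le\sqrt{\varepsilon\ell}\,e^{(\ell-|E|)/\varepsilon}$. Hence the sum of $\omega(E_i-n)$ over all levels is at most $CL$. By Eq. (16), stationarity, and Markov's inequality applied to Eq. (AIII-3) with $g=0$,

$$P(\chi\le\chi_0+x)\le2P_s\Big(\sum_i\omega(E_i)\le CL\Big)\le2e^{-b\pi^2\ell^2/4+b\pi CL}.$$

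*Lower bound on the probability.* Let $g_0(E)=e^{-|E-\ell|/\varepsilon}+e^{-|E+\ell|/\varepsilon}$. Then $\|g_0\|\le C$ and $\int g_0\rho_\ell\,dE\le C\sqrt\ell$. On $H_\ell$ the sum of $\omega$ vanishes. Eq. (AIII-3) with $g=\sqrt\ell\,g_0$ therefore gives

$$P_s\Big(H_\ell,\ \sum_ig_0(E_i)>K\sqrt\ell\Big)\le e^{-b\pi^2\ell^2/4+(C-K)\ell}.$$

For a large constant $K$ this is less than $\frac12P_s(H_\ell)$, by Eq. (AIII-2). On the rest of $H_\ell$, the last level below the origin has $u\le K^2\ell e^{-2\ell/\varepsilon}$. This is at most $x/16$ if $\ell=\frac\varepsilon2(L+\ln L)+C'$ with $C'$ large.

The origin falls in a gap with probability proportional to its width $\Delta=E_1-E_0$. By Eq. (16), we have thus shown that

$$\langle\Delta\,\mathbf 1\{\chi\le\chi_0+x\}\rangle\ge\tfrac12P_s(H_\ell).$$

Gaps with $\Delta>\ell^2$ contribute at most $e^{-c\ell^4}$, again by Eq. (AIII-2). Hence $P(\chi\le\chi_0+x)\ge P_s(H_\ell)/4\ell^2$ for small $x$. The two bounds give Eq. (18).

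## Appendix IV

Here we prove Eqs. (19).

*Reduction to a sum over levels.* Define

$$W(\mu)=\sum_i\cosh^{-2}\frac{E_i-\mu}{2\varepsilon}.$$

Let $\mu_0$ be the chemical potential at which the mean electron number equals the actual one, and put $V=W(\mu_0)/2$.

At given occupations the unpaired spins are independent. So $\chi$ is the canonical mean of the number $S$ of singly occupied levels. In the grand canonical ensemble at $\mu_0$, $S$ is a sum of independent Bernoulli variables with mean $V$. The electron number is also such a sum, with variance $V$. Its mean is an integer and is therefore its most probable value [16]. By Chebyshev's inequality, that value has probability at least $c/\sqrt{1+V}$. Conditioning on it and using Jensen's inequality, we get, for $|\lambda|\le1$,

$$\lambda(\chi-V)\le\lambda^2V+\ln\left(C\sqrt{1+V}\right).$$

Optimizing over $\lambda$ gives

$$|\chi-V|\le C\sqrt{(1+V)\ln(2+V)}. \tag{AIV-1}$$

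The constant is absolute, so this bound passes from finite to infinite spectra.

Let $\mu_i$ be the chemical potential when level $i$ is the Fermi level, at fixed parity. The mean electron number has derivative $W/2\varepsilon$, so $\int_{\mu_i}^{\mu_{i+1}}W\,d\mu=4\varepsilon$. Since $|W'|\le W/\varepsilon$, $W$ varies by at most 4 on this interval. Summing over $i$ and averaging per unit energy, we obtain

$$\frac{\langle W\,\mathbf 1\{W>w+4\}\rangle_s}{4\varepsilon}\le P(W(\mu_0)>w)\le\frac{\langle W\,\mathbf 1\{W>w-4\}\rangle_s}{4\varepsilon}, \tag{AIV-2}$$

where $W=W(0)$ in the stationary averages.

It therefore suffices to find $\ln P_s(W>w)$ and to set $w=2x+O(\sqrt{x\ln x})$. This shift and the extra factor $W$ are absorbed by the error terms of Eqs. (19). Below, $y=E/\varepsilon$.

*Poisson levels.* The cumulant generating function of $W$ is

$$\Lambda(\nu)=\varepsilon\int\left(e^{\nu\cosh^{-2}(y/2)}-1\right)dy.$$

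By Laplace's method, $\Lambda$, $\Lambda'$ and $\Lambda''$ are all asymptotic to $2\varepsilon\sqrt{\pi/\nu}\,e^\nu$. Choose $\nu$ so that $\Lambda'(\nu)=w+w^{2/3}$. Then $\Lambda=w+o(w)$ and

$$\nu=\ln\frac{w\sqrt{\ln w}}{2\sqrt\pi\,\varepsilon}+o(1).$$

Markov's inequality gives $P_s(W>w)\le e^{\Lambda-\nu w}$. Under the law weighted by $e^{\nu W}$, Chebyshev's inequality places $W$ in $(w,w+2w^{2/3})$ with probability tending to 1. Hence $P_s(W>w)\ge\frac12e^{\Lambda-\nu(w+2w^{2/3})}$. This proves Eq. (19a).

*WD correlation functions.* Write $\mathcal D(E)=\prod_{i<j\le n}|E_i-E_j|$. We claim that the $n$-point function obeys

$$R_n\le B_n\mathcal D^b,\qquad\ln B_n=\frac b2n^2\left(\ln\frac\pi{2n}+\frac32\right)+O(n\ln n), \tag{AIV-3}$$

and that $R_n\ge cB_n\mathcal D^b$ when $n$ is large and all $|E_j|\le1$.

Consider the circular ensemble of $M$ points, at angles $\phi_j=2\pi E_j/M$. Its $n$-point function is a normalization constant, times the Vandermonde factor, times $\langle\prod_j|Z(\phi_j)|^b\rangle$. Here $Z$ is the characteristic polynomial of the ensemble of $M'=M-n$ points. By Hölder's inequality and rotation invariance, this average is at most $\langle|Z(0)|^{nb}\rangle$. The Morris integral [17] evaluates the latter as $\prod_{j=0}^{M'-1}\Gamma_j\Gamma_{j+2n}/\Gamma_{j+n}^2$, where $\Gamma_j=\Gamma(1+jb/2)$. The partition function of $M$ points is $(2\pi)^M\Gamma_M/\Gamma_1^M$. Letting $M\to\infty$, we get the upper bound with

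$$B_n=\Gamma_1^n(\pi b)^{bn(n-1)/2}\prod_{j=0}^{n-1}\frac{\Gamma_j}{\Gamma_{n+j}}.$$

Stirling's formula then gives Eq. (AIV-3).

For the lower bound, weight the $M'$ angles $\theta_i$ by $|Z(0)|^{nb}$ and put $t_i=\cot(\theta_i/2)$. Integration by parts along the vector fields $\sum_it_i\partial_i$ and $(\sum_kt_k)\sum_i\partial_i$ yields

$$(nb-1)\Big\langle\sum_it_i^2\Big\rangle=M'+b\sum_{i<j}\langle1+t_it_j\rangle,\qquad nb\Big\langle\Big(\sum_it_i\Big)^2\Big\rangle=M'+\Big\langle\sum_it_i^2\Big\rangle .$$

So, with probability at least $\frac12$, both $\sum t_i^2\le CM^2/n$ and $|\sum t_i|\le CM/n$ hold. On this event, for $|\phi|\le2\pi/M$ and large $M$,

$$\left|\frac{Z(\phi)}{Z(0)}\right|=\cos^{M'}\frac\phi2\,\prod_i\left|1-t_i\tan\frac\phi2\right|\ge e^{-C/n}.$$

The product of $n$ such factors is at least $e^{-C}$, which proves the claim.

Integrating Eq. (AIV-3) shows that, for an interval of length $d\ge1$,

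$$P_s(\text{it contains at least }n\text{ levels})\le\exp\left(-\tfrac b2n^2\left[\ln(n/d)-C\right]\right). \tag{AIV-4}$$

We also need the Stieltjes-Schur inequality [18]. If $\sum\tau_i^2\le nm$, then $\mathcal D(\tau)^2\le(m/(n-1))^{n(n-1)/2}\prod_{k\le n}k^k$, with equality at the scaled zeros of the Hermite polynomial. For $|\ln m|=O(\ln n)$, the maximum of $B_n\mathcal D(\varepsilon\tau)^b$ is therefore $e^{-J+O(n\ln n)}$, where

$$J=\frac b2n^2\left[\ln\frac{2n}{\pi\varepsilon\sqrt m}-\frac54\right]. \tag{AIV-5}$$

*WD upper bound.* Put $h=4\ln\ln w$. By Eq. (AIV-4), we may discard at negligible cost the spectra with more than $2w$ levels in $|y|<h$. We may also discard those with more than $e^{j/2}w\ln w$ levels in one of the shells $h+j\le|y|<h+j+1$, $j\ge0$. In the remaining spectra the shells contribute $O(w/\ln^3w)$ to $W$.

Let $w'=w-w/\ln^2w$, and let $n$ be the number of levels in $|y|<h$. If $W>w$, then $w'+1\le n\le2w$. Define $m$ by $n(1-m/4)=w'$, so that $4/n\le m<3$. The variables $\tau_i=2\tanh(y_i/2)$ then satisfy $\sum\tau_i^2\le nm$. Furthermore,

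$$|y_i-y_j|\le2\sinh\frac{|y_i-y_j|}2=|\tau_i-\tau_j|\cosh\frac{y_i}2\cosh\frac{y_j}2,\qquad\ln\cosh\frac{y_i}2\le\frac{h\tau_i^2}4.$$

By Eq. (AIV-3), the probability for a given $n$ is at most $\exp(-J+bhn^2m/4+O(n\ln n))$. Since $n^2\ge w'^2(1+m/2)$ and $h=o(\ln w)$, we have, uniformly in $n$,

$$J-\frac{bhn^2m}4\ge\frac b2w'^2\left[\ln\frac{2w'}{\pi\varepsilon}-\frac54-\frac12\ln m+\frac m2(1-o(1))\ln w\right].$$

The minimum over $m$ is at $m\simeq1/\ln w$. Summing over $n$, we find that $-\ln P_s(W>w)$ is at least

$$\frac b2w^2\left[\ln\frac{2w\sqrt{\ln w}}{\pi\varepsilon}-\frac34+o(1)\right]. \tag{AIV-6}$$

*WD lower bound.* Take $m=1/\ln w$ and $n=\lceil(w+1)/(1-m/4)\rceil$. Place intervals of length $n^{-3}$ in $y$ around the Hermite zeros, scaled to have mean square $m$. These points are $O(\sqrt m)$ in size and at least $c\sqrt m/n$ apart. If every interval is occupied, then $W>w$, because $\cosh^{-2}(y/2)\ge1-y^2/4$.

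The mean product of the $n$ occupation numbers is the integral of $R_n$ over these intervals. By the lower bound on $R_n$, it is at least $e^{-J-O(n\ln n)}$. By Eq. (AIV-4), spectra with more than $n^2$ levels in $|E|\le1$ contribute at most $e^{-cn^4}$ to this mean. For all other spectra the product is at most $n^{2n}$. Hence $P_s(W>w)\ge e^{-J-O(n\ln n)}$.

For these $m$ and $n$, $J$ equals the expression (AIV-6), so the two bounds agree. Setting $w=2x+O(\sqrt{x\ln x})$ gives Eq. (19b).
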